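# A one-page proof that sums of mixing coefficients can be estimated from an ergodic sample path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khaleghi and Lugosi showed that the sum of the α-mixing (or β-mixing) coefficients of a stationary ergodic process, finite or not, has a strongly consistent estimator. We give a short proof of both cases at once. The estimator reports the smallest value of the sum among all laws that approximately match the observed frequencies of finitely many events. No empirical mixing coefficient is formed, so no estimation error has to be tracked through the suprema and the series. The same proof gives Yao's recent theorem for φ-mixing, its analogues for ψ- and ρ-mixing, and the associated hypothesis tests.

## 1. The theorem

Let $\Omega=\mathbb R^{\mathbb N}$, with coordinates $X=(X_1,X_2,\dots)$ and left shift $T$. Put $\mathcal F_1^j=\sigma(X_1,\dots,X_j)$ and $\mathcal F_j^\infty=\sigma(X_j,X_{j+1},\dots)$. A *law* is any probability measure $Q$ on $\Omega$, stationary or not.

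Let $Q^\Delta$ be the image of $Q$ under $x\mapsto(x,x)$, and put $D_Q=Q^\Delta-Q\otimes Q$. Thus
$$D_Q(A\times B)=Q(A\cap B)-Q(A)Q(B).$$
As in [KL], the mixing coefficients at lag $m\ge1$ are
$$\alpha_Q(m)=\sup\bigl\{|D_Q(A\times B)| : j\ge1,\ A\in\mathcal F_1^j,\ B\in\mathcal F_{j+m}^\infty\bigr\},$$
$$\beta_Q(m)=\sup\bigl\{|D_Q(W)| : j\ge1,\ W\in\mathcal F_1^j\otimes\mathcal F_{j+m}^\infty\bigr\}.$$
Clearly $\alpha_Q(m)\le\beta_Q(m)\le1$.

**Theorem 1.** *Let $c$ be $\alpha$ or $\beta$, and put $S(Q)=\sum_{m\ge1}c_Q(m)\in[0,\infty]$. There are Borel functions $s_n:\mathbb R^n\to[0,\infty)$ such that, for every stationary ergodic law $P$,*
$$s_n(X_1,\dots,X_n)\longrightarrow S(P)\qquad P\text{-almost surely.}$$
*Moreover, almost surely $s_n(X_1,\dots,X_n)\le S(P)$ for all large $n$.*

### Previous work

The existence of such consistent estimators is the main result of Khaleghi and Lugosi [KL, Theorems 4 and 6], who work with $[0,1]$-valued processes. They compute empirical mixing coefficients over growing classes of dyadic sets, bound the errors, and feed the truncated sums into a sequence of threshold tests.

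Yao [Y] recently proved the analogous theorem for φ-mixing, which [KL] had left open. That proof also uses empirical coefficients over growing dyadic classes, but it needs no threshold tests. Adapting it to α and β is the simplest earlier route to the theorem that I know.

Both papers use Birkhoff's theorem for a lower bound, and a variance estimate for the upper bound when the sum is finite. I keep this division.

### What is new

The new proof removes the empirical coefficients and all of their error analysis. It minimizes $S$ itself over a neighbourhood of the data. When $S(P)$ is finite, the upper bound holds because $P$ is eventually one of the competitors. This also gives the last sentence of Theorem 1, which makes the testing results immediate.

Minimizing a semicontinuous functional over a confidence set is Donoho's *neighbourhood procedure* [D]. Gallo and Leonardi [GL] used it for context trees of ergodic processes, and related topological ideas appear in the testing criteria of Nobel [N] and Ryabko [R]. To my knowledge it has not been used to estimate sums of mixing coefficients. It suits this problem because the neighbourhood has to contain the true law only when the sum is finite.

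Apart from Chebyshev's inequality and the Fatou and Borel–Cantelli lemmas, the proof uses two textbook facts.

- **Birkhoff's theorem.** If $P$ is stationary and ergodic, then $n^{-1}\sum_{t=0}^{n-1}\mathbf 1_C(T^tX)\to P(C)$ almost surely, for each event $C$.
- **Approximation by an algebra** [H, §13]. Let $\mathcal A$ be an algebra and $\nu$ a finite measure on $\sigma(\mathcal A)$. Then $\inf_{A\in\mathcal A}\nu(E\triangle A)=0$ for every $E\in\sigma(\mathcal A)$.

## 2. Proof of Theorem 1

**The estimator.** Let $\mathcal C$ be the countable algebra generated by the events $\{X_t\le q\}$, with $t\in\mathbb N$ and $q\in\mathbb Q$. List it as $C_1,C_2,\dots$, inserting copies of $\Omega$ as needed so that $C_i$ involves only $X_1,\dots,X_i$. Define
$$\hat p_k(C)=\frac1{k^6}\sum_{t=0}^{k^6-1}\mathbf 1_C(T^tX),$$
$$\mathcal N_k=\Bigl\{\text{laws }Q:\ |Q(C_i)-\hat p_k(C_i)|\le\tfrac1k\ \text{ for all } i\le k\Bigr\},\qquad \boxed{\ \hat S_k=\inf_{Q\in\mathcal N_k}S(Q).\ }$$

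The statistic $\hat S_k$ is determined by $k$ integer counts, so it is a Borel function of $X_1,\dots,X_{k^6+k-1}$. It is also finite: the empirical law of the sequences $(X_{t+1},\dots,X_{t+k},0,0,\dots)$, $0\le t<k^6$, lies in $\mathcal N_k$, and its coefficients vanish at lags $m\ge k$. Set $s_n=\hat S_k$ for the largest $k$ with $k^6+k-1\le n$.

**Step 1: semicontinuity.** *If $Q_k(C)\to P(C)$ for every $C\in\mathcal C$, then $\liminf_k S(Q_k)\ge S(P)$.*

Fix $m$ and $r<c_P(m)$. Some set $W$ allowed in the definition of $c_P(m)$ has $|D_P(W)|>r$. We may take $W$ to be a finite disjoint union of rectangles with sides in the generating algebras $\mathcal C\cap\mathcal F_1^j$ and $\mathcal C\cap\mathcal F_{j+m}^\infty$. For α, approximate the two sides of $W=A\times B$ under $P$, so that $W$ remains a single rectangle. For β, approximate $W$ under $P^\Delta+P\otimes P$; these unions form an algebra generating the product σ-field.

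Now $D_Q(W)$ is a fixed polynomial in finitely many of the numbers $Q(C)$, $C\in\mathcal C$. Hence $c_{Q_k}(m)\ge|D_{Q_k}(W)|>r$ for all large $k$. So $\liminf_k c_{Q_k}(m)\ge c_P(m)$, and Fatou's lemma for series gives the claim.

**Step 2: lower bound.** By Birkhoff's theorem, almost surely $\hat p_k(C_i)\to P(C_i)$ for every $i$. Fix such a sample path, and choose $Q_k\in\mathcal N_k$ with $S(Q_k)\le\hat S_k+1/k$. Then $Q_k(C_i)\to P(C_i)$ for every $i$, so Step 1 gives
$$\liminf_k\hat S_k\ge S(P).$$

**Step 3: upper bound.** If $S(P)=\infty$, we are done. Otherwise $a:=\sum_m\alpha_P(m)$ is finite.

Fix $i\le k$ and put $Y_t=\mathbf 1_{C_i}(T^tX)$. The indicator $Y_0$ is $\mathcal F_1^k$-measurable and $Y_d$ is $\mathcal F_{d+1}^\infty$-measurable. By the definition of α, $|\operatorname{Cov}(Y_0,Y_d)|\le\alpha_P(d-k+1)$ for $d\ge k$. Bounding the other $k$ covariances by $1$ and using stationarity,
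$$\operatorname{Var}\hat p_k(C_i)\le\frac2{k^6}\sum_{d\ge0}|\operatorname{Cov}(Y_0,Y_d)|\le\frac{2(k+a)}{k^6}.$$
Since $\hat p_k(C_i)$ has mean $P(C_i)$, Chebyshev's inequality gives
$$\Pr(P\notin\mathcal N_k)\le\sum_{i\le k}k^2\operatorname{Var}\hat p_k(C_i)\le\frac{2(k+a)}{k^3}.$$
This is summable. By the Borel–Cantelli lemma, almost surely $P\in\mathcal N_k$ for all large $k$, and then $\hat S_k\le S(P)$. ∎

The proof is complete. Nothing below is needed for it.

## 3. What else the proof gives

Call a functional $\theta$ from laws to $[0,\infty]$ *lower semicontinuous* if it has the property proved for $S$ in Step 1. Steps 2 and 3, with $\theta$ in place of $S$, prove the following.

**Proposition 2.** *Let $\theta$ be lower semicontinuous and put $\hat\theta_k=\inf_{Q\in\mathcal N_k}\theta(Q)$. Let $P$ be stationary and ergodic, and suppose that $\theta(P)=\infty$ or $\sum_m\alpha_P(m)<\infty$. Then almost surely $\hat\theta_k\to\theta(P)$, and $\hat\theta_k\le\theta(P)$ for all large $k$.*

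### Other mixing coefficients

The coefficients $\phi_Q(m)$, $\psi_Q(m)$ and $\rho_Q(m)$ are, respectively, the suprema of
$$\frac{|D_Q(A\times B)|}{Q(A)},\qquad \frac{|D_Q(A\times B)|}{Q(A)Q(B)},\qquad \frac{|\operatorname{Cov}_Q(f,g)|}{\sqrt{\operatorname{Var}_Q f\,\operatorname{Var}_Q g}}.$$
Here $j\ge1$, $A\in\mathcal F_1^j$ and $B\in\mathcal F_{j+m}^\infty$, while $f$ and $g$ are square-integrable and measurable for these two σ-fields respectively. Only positive denominators are allowed, and $\sup\emptyset=0$.

**Corollary 3.** *Theorem 1 also holds for $c=\phi$, $\psi$ and $\rho$.*

*Proof.* Suppose one of these ratios exceeds $r$ under $P$. Approximate $A,B$ by sets in the two generating algebras of Step 1, or approximate $f,g$ in $L^2(P)$ by simple functions over those algebras. For a close enough approximation, the denominator stays positive and the ratio stays above $r$.

As a function of $Q$, the new ratio depends on finitely many of the numbers $Q(C)$, $C\in\mathcal C$. It is continuous at their values under $P$, because its denominator is positive there. So Step 1 holds.

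Each of the three coefficients dominates α, so Proposition 2 applies to $S$. The finitely supported law in Section 2 again shows that $\hat S_k$ is finite. ∎

Consistency for φ is the main theorem of [Y]. Rare conditioning events, the obstacle identified in [KL], need no special treatment here, because we never bound the error of an empirical ratio. I have not seen the cases ψ and ρ stated before.

### Individual coefficients

Let $c$ be any of the five coefficients. The proofs above show that $\theta(Q)=c_Q(m)$ is lower semicontinuous. So $c_P(m)$ is estimated strongly consistently whenever $\sum_m\alpha_P(m)<\infty$. This recovers the estimability statements of [KL, Theorems 1 and 5]. For β it weakens their hypothesis $\sum_m\beta_P(m)<\infty$.

### Tests

Fix $\gamma\in[0,\infty)$, and accept the hypothesis $S(P)\le\gamma$ exactly when $\hat S_k\le\gamma$. By Theorem 1, for every stationary ergodic $P$ this decision is almost surely correct for all large $k$. The last sentence of the theorem covers the boundary case $S(P)=\gamma$.

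This gives tests with the guarantees of [KL, Theorems 9 and 10]. Since a stationary law has $S(P)=0$ exactly when it is i.i.d., the case $\gamma=0$ recovers the existence of a consistent independence test, due to Morvai and Weiss [MW].

Finally, fix a rate function $\gamma:\mathbb N\to[0,1]$. The functional $\theta(Q)=\sup_m(c_Q(m)-\gamma(m))^+$ is a supremum of lower semicontinuous functionals, so it is lower semicontinuous. Accept the hypothesis "$c_P(m)\le\gamma(m)$ for all $m$" exactly when $\hat\theta_k=0$. By Proposition 2, this test is strongly consistent whenever $\sum_m\alpha_P(m)<\infty$, as in [KL, Theorems 7 and 8].

## 4. The estimator can be computed

For $c=\alpha$ or $\beta$, the infimum over all laws is a finite-dimensional minimum.

Let $q_1<\dots<q_r$ be rationals that include all the thresholds used in $C_1,\dots,C_k$. Let $h(x)$ be the least $q_l\ge x$, or $q_r+1$ if there is none. Then $h(x)\le q_l$ if and only if $x\le q_l$. So the map
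$$\pi(x)=(h(x_1),\dots,h(x_k),0,0,\dots)$$
preserves membership in $C_1,\dots,C_k$, and the image under $\pi$ of a law in $\mathcal N_k$ is again in $\mathcal N_k$. Because $\pi$ acts coordinate by coordinate, sets allowed in the definition of $c(m)$ pull back to allowed sets. Passing to the image therefore does not increase $S$.

We may thus minimize over laws on the finite set $\pi(\Omega)$. Those that lie in $\mathcal N_k$ form a rational polytope. On it, $S$ is a sum of $k-1$ terms, each the maximum of finitely many quadratic polynomials with integer coefficients. The minimum is attained, and a finite grid search on the polytope computes it to any prescribed accuracy. No claim of efficiency is made.

## 5. Comparison with the earlier proofs

In [KL], the theorem for α rests on Lemmas 1–4, Propositions 1–2, Theorem 2 and the proof of Theorem 3. These use Rio's variance inequality and a continuity theorem from Bradley's treatise. The case of β then needs its own approximation and concentration statements.

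Yao's argument dispenses with the threshold tests and uses the same elementary covariance bound as Step 3. Specialized to α, it would also lose its rare-event cutoff and its division estimate. It would still need:

1. finite classes of past and future events, indexed by lag, block lengths and resolution, together with empirical coefficients over them;
2. a bound converting errors in frequencies into errors in coefficients, uniformly over those classes;
3. a truncation of the series, with tolerances and sample sizes matched to the class sizes so that the accumulated error vanishes.

Here all three are replaced by the implication
$$P\in\mathcal N_k\ \Longrightarrow\ \inf_{Q\in\mathcal N_k}S(Q)\le S(P).$$
This is also why one sequence of neighbourhoods serves all five coefficients.

**A note on the formulation.** Theorem 1 asserts the existence of a universal estimator, as do the abstract of [KL] and the main theorem of [Y]. The particular formula in the arXiv text of [KL] needs repair. It sets $\xi_t=\inf\{s:b_t(s)=1\}$, where $s$ ranges over a countable dense subset of $[0,\infty)$, all bits $b_0(s)$ equal $1$, and at most one bit changes at each step. Read literally, this gives $\xi_t=0$ for every $t$. The proof above uses no statement from [KL] or [Y].
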